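\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vev}[1]{\langle #1 \rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\title{\LARGE\bf The percolation singularity of scale invariant evolving networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study evolving graphs in which vertices born at times $i$ and $j$ are joined
with probability $\lambda(ij)^{-1/2}h(\log j/i)$. Here $h$ is any even, bounded,
almost everywhere continuous probability density, with no condition on its
tails. We prove that as $\lambda\to1^+$ the relative size of the giant component
is equivalent to $C_h e^{-L/2}$, where $L$ is the length of the interval on which
convolution by $\lambda h$ has norm one. The transition is always of infinite
order. The singularity $\exp(-{\rm const}\,(\lambda-1)^{-\nu})$ occurs for every
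$\nu\geq1/2$ and for no smaller $\nu$. The Kosterlitz-Thouless law with a
constant prefactor holds if and only if $h$ has a finite third absolute moment.
Two properties turn out not to depend on $h$ at all: the scaling function of the
cluster sizes, and a jump of the mean cluster size by a factor $3$.
\end{abstract}

\section{Motivations and results.}

In an evolving network the giant component can appear with all derivatives
vanishing at the threshold. This was seen numerically in \cite{chkns} and derived
for several models in \cite{dms,kkkr,bb}. Bauer and Bernard \cite{bb} studied the
graph in which vertex $j$ is linked to each older vertex with probability
$\alpha/j$. They showed that the fraction $P_\infty$ of sites in the giant
component is $e^{-\pi/\sqrt{4\alpha-1}}$ up to an algebraic prefactor. They argued
that this law is universal and that the prefactor is a constant. They also found
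that the mean size of finite clusters jumps from $4$ to $12$, and computed a
scaling function for the cluster sizes.

The leading behavior of $\log P_\infty$ has since been proved for this graph and
for graphs with preferential attachment \cite{bjr05,riordan,emo}. The mean
cluster size is treated in \cite{jr}. The critical window is described in
\cite{jmm}, where the constant prefactor appears as part of a conjecture.
Algebraic prefactors were found for some other growth rules in \cite{kd}. All
these works deal with special attachment rules, and the exponent in the essential
singularity is always $1/2$. Krapivsky \cite{krap} recently called this puzzling,
and remarked that other exponents, notably $1$, would seem at least as natural.

\vspace{.3cm}

We determine what is universal and what is not within the class of scale
invariant rules introduced by Durrett and Kesten \cite{dk}. Such a rule is given
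by a coupling $\lambda$, whose critical value is $1$, and an even probability
density $h$, see section \ref{sec:model}. Let $X$ have density $h$ and variance
$\sigma^2\leq\infty$, and set $\eps=1-1/\lambda$. The {\it critical length}
$L=L(\lambda)$ is the length for which convolution by $\lambda h$, restricted to
$L^2[0,L]$, has norm $1$. Below, $a\sim b$ means $a/b\to1$, and $a\asymp b$ means
that $a/b$ stays between two positive constants.

We prove the following statements, in which $\lambda\to1^+$.

\medskip
{\it I. Size of the giant component.} For every $h$ there is a constant
$0<C_h<\infty$, given in eq.(\ref{Ch}), such that
\begin{equation}\label{main}
P_\infty\sim C_h\,e^{-L/2}.
\end{equation}
The giant component has a limiting profile on relative dates of birth of order
$e^{-L}\asymp P_\infty^2$, see eq.(\ref{profile}).

\medskip
{\it II. Exponents.} For every $h$, including those with $\sigma=\infty$,
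\begin{equation}\label{half}
\sqrt\eps\,\log P_\infty\to-\pi\sigma/\sqrt8 .
\end{equation}
So $P_\infty$ vanishes faster than any power of $\eps$, and $1/2$ is the smallest
possible exponent. If the Fourier transform of $h$ satisfies
$1-\hat h(q)\sim b|q|^\beta$ at $q=0$, with $0<\beta<2$, then
\begin{equation}\label{stable}
\log P_\infty\sim-\tfrac12\,(b\mu_\beta/\eps)^{1/\beta},
\end{equation}
where $\mu_\beta$ is the lowest Dirichlet eigenvalue of $(-\Delta)^{\beta/2}$ on
$(0,1)$. Every exponent larger than $1/2$ therefore occurs.

\medskip
{\it III. Prefactors.} A law $P_\infty\sim C e^{-c/\sqrt\eps}$ holds if and only
if $\vev{|X|^3}<\infty$. If $\sigma<\infty$ but $\vev{|X|^3}=\infty$, then
\begin{equation}\label{pref}
\log\Big(P_\infty\,e^{\pi\sigma/\sqrt{8\eps}}\Big)\asymp
\vev{X^2\min(|X|,\eps^{-1/2})}\to\infty .
\end{equation}

\medskip
{\it IV. Finite clusters.} Let $P_k$ be the fraction of sites in components of
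size $k$, and $\chi(\lambda)=\sum_kkP_k$. For every $h$, the number
$\chi_c=\chi(1)=\chi(1^-)$ is finite, see eq.(\ref{chic}), and
\begin{equation}\label{jump}
\chi(1^+)=3\,\chi_c .
\end{equation}
Moreover, for $x\geq0$,
\begin{equation}\label{lambert}
\frac1{P_\infty}\Big(1-\sum_kP_k\,e^{-xkP_\infty}\Big)\to Y+\chi_cx,
\qquad Y\log Y=2\chi_cx,\quad Y\geq1 .
\end{equation}

\medskip
For the graph of \cite{bb}, statement III gives the predicted constant prefactor
and IV reduces to the formulas found there. In general, neither the exponent nor
the prefactor is universal, but the jump and the scaling function are.

The neighborhood of a vertex is a branching random walk killed at a wall. The
picture of a nonlinear front joined to the wall by a long linear region is due to
Brunet, Derrida and Simon \cite{bd,ds}. For such walks, logarithmic asymptotics of
the survival probability are proved in \cite{ghs,bg}, and the constant is obtained
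for branching Brownian motion in \cite{bbs}. That stable steps change the
exponent, on the logarithmic scale, was shown in that setting by Mallein
\cite{mallein}. These works describe the linear region through a Brownian or
stable limit, and a general $h$ has no such limit. We avoid describing this
region. An exact sum rule, of Pohozaev type, carries the amplitude from one of its
ends to the other, and a compactness argument identifies the solution at each end.

\section{The model.}\label{sec:model}

Let $h$ be an even, bounded, almost everywhere continuous probability density on
$\R$, and let
\[
\kappa(x,y)=(xy)^{-1/2}\,h(\log y/x).
\]
Vertex $j$ is born at time $j$. It is linked to each $i<j$, independently, with
probability $\min(1,\lambda\kappa(i,j))$. Orientations play no role for connected
components, which we also call clusters.

The graph of \cite{bb} has $h(y)=\frac14e^{-|y|/2}$, $\lambda=4\alpha$ and
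$\sigma^2=8$. The probabilities proportional to $i^{-\gamma}j^{\gamma-1}$ of
\cite{jmm} correspond to $h\propto e^{-(1/2-\gamma)|y|}$.

At time $N$, give vertex $i$ the type $x=i/N$. Since $\kappa$ is homogeneous of
degree $-1$, we have an inhomogeneous random graph with kernel $\lambda\kappa$ on
$(0,1]$ in the sense of \cite{bjr07}. The kernel is graphical, by dominated
convergence, because $\kappa\leq\|h\|_\infty(xy)^{-1/2}$. It is irreducible by the
first step of Appendix A.

We use Theorems 3.1 and 9.1 of \cite{bjr07}, which say the following. Consider
the random tree in which the children of a site of type $x$ form a Poisson process
of intensity $\lambda\kappa(x,y)dy$ on $(0,1]$, and the root has a uniform type.
As $N\to\infty$, the fraction of sites in components of size $k$ converges in
probability to the probability $P_k$ that the tree has $k$ sites. The fraction in
the largest component converges to the probability $P_\infty$ that the tree is
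infinite. Finally, $P_\infty>0$ if and only if the operator with kernel
$\lambda\kappa$ on $L^2(0,1]$ has norm greater than $1$.

Write $H$ for convolution by $h$. The change of variables $x=e^{-s}$ makes this
operator unitarily equivalent to $\lambda H$ restricted to $L^2[0,\infty)$, whose
norm is $\lambda$. The threshold is therefore $\lambda=1$.

From now on $c$ and $C$ denote positive constants that depend only on $h$.

\section{Cluster distributions.}\label{sec:clusters}

Fix $\eta\geq0$. For $s\geq0$, let $1-\rho(s)$ be the average of
$e^{-\eta\,{\rm size}}$ for the tree whose root has type $e^{-s}$, infinite trees
counting for $0$. Put $\rho=0$ for $s<0$. Conditioning on the first generation
gives
\begin{equation}\label{fix}
\rho(s)=\one_{s\geq0}\,(1-e^{-f(s)}),\qquad
f(s)=\eta+\lambda\int h(y)\,e^{y/2}\rho(s-y)\,dy .
\end{equation}
We shall mostly use the symmetric form
\[
u=e^{-s/2}\rho,\qquad \phi=\lambda Hu,\qquad f=\eta+e^{s/2}\phi .
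\]
The two quantities of interest are
\[
F=f(0),\qquad M=\int_0^\infty e^{-s}\rho\,ds=1-\sum_kP_ke^{-\eta k}.
\]
At $\eta=0$, $M=P_\infty$ and $\rho$ is the profile of the giant component.

Cutting the tree at successive generations shows that $\rho$ is the decreasing
limit of the iterates of (\ref{fix}) started from $\one_{s\geq0}$. It is thus the
maximal solution. The iteration also shows that $f$ is nondecreasing in $s$,
$\lambda$ and $\eta$, and concave in $\eta$. A decreasing limit of solutions is a
solution. Hence $f$ is continuous at $\eta=0$, and $f\to0$ pointwise as
$(\lambda,\eta)\to(1^+,0^+)$.

Define
\[
B(f)=f-1+e^{-f},\qquad \Gamma(f)=2B(f)-f(1-e^{-f}).
\]
Since $\Gamma'=1-e^{-f}-fe^{-f}$, the function $\Gamma$ is increasing and
$0\leq\Gamma(f)\leq\min(f,f^3/6)$. Scale invariance gives two exact sum rules:
\begin{eqnarray}
2B(F)&=&\eta M+\int_0^\infty e^{-s}\,\Gamma(f)\,ds,\label{sum1}\\
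M&=&(1-e^{-F})\,\partial_\eta F\qquad(\eta>0).\label{sum2}
\end{eqnarray}
For the graph of \cite{bb} one has $F=\eta+\alpha M$, and (\ref{sum2}) is the
differential equation on which that paper rests. For general $h$ there is no such
closure.

To prove (\ref{sum1}), note that $u$ is integrable and of bounded variation, so
that $\phi'=\lambda h*du$ is bounded. The function
$a\mapsto\int u(s)\phi(s+a)ds$ is therefore differentiable. It is even because
$h$ is even. So $\int u\phi'=0$, that is
\[
\int_0^\infty e^{-s}\Big[\partial_sB(f)-\tfrac12\rho\,(f-\eta)\Big]ds=0 .
\]
An integration by parts gives
\begin{equation}\label{free}
B(F)=\int_0^\infty e^{-s}\Big[B(f)-\tfrac12\rho\,(f-\eta)\Big]ds,
\end{equation}
which is (\ref{sum1}).

To prove (\ref{sum2}), take $\eta_2>\eta_1>0$. By symmetry of $H$, the functions
$\rho_1(f_2-\eta_2)$ and $\rho_2(f_1-\eta_1)$ have the same integral against
$e^{-s}ds$. Eq.(\ref{free}) then gives
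\begin{eqnarray*}
B(F_2)-B(F_1)&=&\tfrac12(\eta_2-\eta_1)(M_1+M_2)\\
&&+\int_0^\infty e^{-s}\Big[B(f_2)-B(f_1)
-\tfrac12(\rho_1+\rho_2)(f_2-f_1)\Big]ds .
\end{eqnarray*}
The last bracket is the error of the trapezoidal rule for $B'=1-e^{-f}$, so its
modulus is at most $e^{-f_1}(f_2-f_1)^3/12$. By concavity in $\eta$,
$f_2-f_1\leq f_1(\eta_2-\eta_1)/\eta_1$. The integral is thus
$O((\eta_2-\eta_1)^3/\eta_1^3)$, and $\partial_\eta B(F)=M$ as claimed.

\section{Percolation transition.}

\subsection{The critical length.}

Let $\Lambda(L)$ be the norm of $H$ restricted to $L^2[0,L]$. This operator is
Hilbert-Schmidt, and it is irreducible for large $L$ by Appendix A. By the
Perron-Frobenius theorem, $\Lambda(L)$ is then a simple eigenvalue with a positive
eigenfunction, and it is continuous and strictly increasing in $L$. With
$r=|X|/L$ we have
\begin{equation}\label{two}
\Big\langle1-\cos\frac{\pi r}{1+2r}\Big\rangle\leq1-\Lambda(L)\leq
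\Big\langle\min\Big\{1,\frac{\pi^2r^2}2\Big(1-\frac23\min(r,1)\Big)\Big\}\Big\rangle .
\end{equation}

Indeed, $\Lambda(L)$ is the maximum of $\vev{\int v(s)v(s+X)ds}$ over unit vectors
$v$ supported in $[0,L]$. The lower bound is the inequality of Boas and Kac
\cite{bk}. Almost every arithmetic progression of step $|X|$ has $n\leq1+1/r$
points in $[0,L]$, and along it
$\sum v_iv_{i+1}\leq\cos\frac\pi{n+1}\sum v_i^2$. For the upper bound take
$v\propto\sin(\pi s/L)$, for which
\[
1-\int v(s)v(s+X)\,ds=\int_0^{\min(r,1)}\pi(1-t)\sin\pi t\,dt ,
\]
and use $\sin\pi t\leq\pi t$.

In particular $\Lambda(L)<1$ and $\Lambda(L)\to1$. So for $\lambda$ slightly above
$1$ the equation $1-\Lambda(L)=\eps$ defines the critical length, and
$L\to\infty$ as $\lambda\to1^+$.

\subsection{The critical point.}\label{sec:crit}

Let $S_n$ be the random walk with step density $h$, started at $0$. It is
symmetric, so it visits every half-line infinitely often. Let $-Z$ be its first
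negative value, and set
\[
U=\sum_{n\geq0}U_n,\qquad U_n(dy)={\rm Prob}(S_1,\dots,S_n>0,\ S_n\in dy).
\]
By duality, $U$ is the renewal measure of $Z$ \cite[ch.~XII]{feller}. It has
infinite mass, its only atom is a unit mass at $0$, and it gives mass at most
$U[0,1]$ to each unit interval. Adding one step to the walk gives
\begin{equation}\label{WH}
\delta_0+h*U=U+{\rm law\ of\ }(-Z).
\end{equation}
Define $V(s)=\int_{-\infty}^sh*U$. This function is absolutely continuous. It
equals $U[0,s]$ for $s\geq0$ and ${\rm Prob}(Z>-s)$ for $s\leq0$. Thus $V(0)=1$,
$V$ tends to infinity at most linearly, and $V=H(\one_{s\geq0}V)$ on $\R$.

Let $H_+$ be the restriction of $H$ to $[0,\infty)$, and $G=\sum_{n\geq0}H_+^n$.
Cut a path of the walk at its minimum and reverse the first piece. This gives
\begin{equation}\label{cut}
H_+^ng(s)=\sum_{k=0}^n\int_{[0,s]}U_k(dy)\int U_{n-k}(dz)\,g(s-y+z),
\end{equation}
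and hence
\begin{equation}\label{green}
Gg(s)=\int_{[0,s]}U(dy)\int U(dz)\,g(s-y+z).
\end{equation}
In particular $Gg$ is bounded if $g$ decays exponentially. Put
$\omega=\int e^{-y/2}U(dy)$ and $g_0(s)=e^{-s/2}$. Then
\begin{equation}\label{three}
Gg_0(0)=\omega,\qquad\int_0^\infty g_0\,Gg_0=\omega^2,\qquad
\int_0^\infty g_0V=2\omega .
\end{equation}

For $\lambda\leq1$ the tree is finite, and summing over generations gives
$\chi(\lambda)=\sum_n\lambda^n\int_0^\infty g_0H_+^ng_0$. Therefore
\begin{equation}\label{chic}
\chi_c=\chi(1^-)=\chi(1)=\omega^2=\exp\sum_{n\geq1}\frac1n\vev{e^{-|S_n|/2}} .
\end{equation}
The last equality is the Spitzer-Baxter formula \cite[ch.~XVIII]{feller}, and is
not used below.\footnote{For $h\propto e^{-(1/2-\gamma)|y|}$, $Z$ is exponential
and $\chi_c=4(1-\gamma)^2$. We take the value $4(1-\gamma^2)$ stated in \cite{jmm}
to be a misprint.}

\section{Behavior above the transition.}

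\subsection{Preliminaries.}

We fix $\delta=1/10$. We need three facts about $H$, which are proved in the
appendices with the same letters.

\medskip\noindent
{\bf (A)} {\it There are $\theta<1$ and $C$ with the following property. Let $I$
be a sufficiently long compact interval. If $v\geq0$ is integrable and
$v\geq\theta H(\one_Iv)$ on $I$, then
$\int_Ie^{-\delta|t-s|}v(t)\,dt\leq Cv(s)$ for all $s\in I$.}

\medskip\noindent
{\bf (B)} {\it Let $\lambda_n\to1$ and $L_n\to\infty$. Let $u_n\geq0$ be
integrable and $\phi_n=\lambda_nHu_n$. Suppose that
$\|u_n-\one_{[0,L_n]}\phi_n\|_1$ is bounded, and that
$\int_{-R}^R[\phi_n(s)+\phi_n(L_n+s)]ds$ is bounded for each $R$. If $u_n\to u$
and $\phi_n\to\phi$ vaguely, as measures on $\R$, then $\phi=Hu$.}

\medskip\noindent
{\bf (C)} {\it Let $v\geq0$ be locally integrable on $[0,\infty)$, with
$v=H_+v+g$ and $G|g|$ bounded. Then $v=AV+Gg$ for some constant $A\geq0$.}

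\medskip
Statement (B) is what replaces a moment condition. The functions $u_n$ are much
larger in the middle of $[0,L_n]$ than near its ends, so long jumps could leave an
extra term in the limit. It says that they do not.

We also use the following remark. The convolution of a nonnegative monotone
function with a nonnegative kernel is monotone and continuous, provided it is
finite almost everywhere. A monotone function that equals it almost everywhere
equals it everywhere. When (B) is applied to limits of (\ref{fix}), the identity
$\phi=Hu$ therefore holds at every point, and $\phi$ is continuous.

\subsection{A priori estimates.}

Let $\lambda>1$ and $\eta\geq0$, with $(\lambda,\eta)$ close to $(1,0)$. We have
$f(\infty)>0$, and (\ref{fix}) gives
$f(\infty)\geq(1-e^{-f(\infty)})\vev{e^{X/2}}$ with $1<\vev{e^{X/2}}\leq\infty$.
So $f(\infty)\geq c$. Fix a constant $f_0>0$ below this bound, so small that
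$1-e^{-f_0}\geq\theta f_0$. Let $\ell$ be the first point where
\[
f(\ell)=f_0 .
\]
Since $f\to0$ pointwise, $\ell\to\infty$. The sum rule (\ref{sum1}) gives
$F^2\geq\Gamma(f_0)e^{-\ell}$, that is
\begin{equation}\label{lowF}
e^{-\ell/2}\leq CF .
\end{equation}

On $[0,\ell]$ we have $u\geq\theta\phi$, so (A) applies. As $\rho$ is
nondecreasing, $u(s)\leq C\int_s^{s+1}u$. Hence
\begin{equation}\label{harn}
u(s)\leq Ce^{\delta|s-t|}u(t)\qquad(s\leq\ell-1,\ \ 0\leq t\leq\ell).
\end{equation}
For $s\geq\ell-1$ we simply have $u(s)\leq e^{-s/2}\leq Ce^{-\ell/2}$. Taking
$t=\ell$ in (\ref{harn}) gives
\begin{equation}\label{decay}
f(\ell-a)\leq Ce^{-(1/2-\delta)a}\qquad(0\leq a\leq\ell).
\end{equation}

These bounds also give $u(t+a)\leq Ce^{\delta|a|}(u(t)+F)$ for all real $t$ and
$a$. Indeed, if $t\notin[0,\ell]$ we use (\ref{harn}) at the nearest endpoint,
where $u\leq CF$. Convolving in $t$ with $\lambda h$ gives the same inequality for
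$\phi$. As $u(0)$, $\phi(0)$ and $\phi(\ell)$ are at most $CF$,
\begin{equation}\label{growth}
u(a)+\phi(a)+\phi(\ell+a)\leq CFe^{\delta|a|}\qquad(a\in\R).
\end{equation}
On $[0,\ell]$ we have $u-\phi=e^{-s/2}(\eta-B(f))$, with $\eta\leq F$ and
$B(f)\leq f^2/2$. By (\ref{lowF}) and (\ref{decay}),
\begin{equation}\label{source}
\|u-\one_{[0,\ell]}\phi\|_1\leq CF .
\end{equation}

Finally let $\eta=0$. In (\ref{sum1}), use $\Gamma\leq f^3$ and (\ref{decay}) for
$s\leq\ell$, and use $\Gamma\leq f$ and (\ref{growth}) for $s\geq\ell$. This gives
$cF^2\leq e^{-\ell}+e^{-\ell/2}F$. So
\begin{equation}\label{Fell}
F\asymp e^{-\ell/2}\qquad(\eta=0).
\end{equation}

\subsection{The young vertices.}

We now show that (\ref{sum2}) closes asymptotically:
\begin{equation}\label{closure}
M=2\omega F-\omega^2\eta+o(F)\qquad{\rm as}\ (\lambda,\eta)\to(1^+,0),\ \eta\geq0.
\end{equation}

Take any such sequence. The functions $f/F$ are monotone, and they are locally
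bounded by (\ref{growth}). Along a subsequence they converge pointwise, and
$\eta/F\to\xi$. Then $\phi/F$ converges as well. Since $f\to0$, $u/F$ converges
to $v=\one_{s\geq0}(\xi g_0+\lim\phi/F)$, and $v(0)=1$.

By (\ref{growth}) and (\ref{source}), statement (B) applies to $u/F$ on
$[0,\ell]$. So $v=H_+v+\xi g_0$, and (C) gives $v=AV+\xi Gg_0$. At $s=0$ this
reads $A=1-\xi\omega$. By (\ref{growth}), dominated convergence and (\ref{three}),
\[
M/F\to\int_0^\infty g_0v=2\omega A+\xi\omega^2=2\omega-\xi\omega^2 .
\]
This proves (\ref{closure}).

\section{Chronological profile of the giant component.}

In this section $\eta=0$, and we prove statement I. We first show that the giant
component becomes dense at a bounded distance from $s=L$. We then show that its
profile there has a unique limit.

\subsection{Locating the front.}\label{sec:loc}

Let $\Psi$ be the positive eigenfunction of $H$ on $[0,L]$, extended by $0$, and
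let $\psi=\lambda H\Psi$ on $\R$. Then $\psi$ is continuous,
$\Psi=\one_{[0,L]}\psi$ and $\psi(L-s)=\psi(s)$. We normalize it by
$\min_{[0,1]}\psi=\psi(s_0)=1$.

By (A), $\int_{t+a-1}^{t+a+1}\Psi\leq Ce^{\delta|a|}(\Psi(t)+1)$ for all real $t$
and $a$. Here we use the reference point $s_0$ if $t<0$, and $L-s_0$ if $t>L$.
Convolving in $t$ with $\lambda h$ and taking $t=s_0$ gives the first of the
bounds
\begin{equation}\label{psib}
\int_{a-1}^{a+1}\psi\leq Ce^{\delta|a|}\quad(a\in\R),\qquad
\psi(s)\geq ce^{-\delta s}\quad(0\leq s\leq L).
\end{equation}
The second follows directly from (A).

By (B), any subsequential vague limit $v$ of $\Psi$ satisfies $\psi\to Hv$. This
measure has no atom at $0$, so $v=H_+v$. By (C), along the subsequence,
\begin{equation}\label{psilim}
\psi\to A_0V\quad\mbox{vaguely on }\R ,
\end{equation}
and $A_0>0$ because of the normalization.

The symmetry of $H$ gives $\int u\psi=\int\phi\Psi$, that is
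\begin{equation}\label{match}
\int_L^\infty u\psi=\int_0^L(\phi-u)\psi=\int_0^Le^{-s/2}B(f)\,\psi .
\end{equation}
We claim that this forces
\begin{equation}\label{ellL}
|\ell-L|\leq C .
\end{equation}

Suppose that $\ell\leq L-1$. By (\ref{psib}) and the symmetry of $\psi$, the left
side of (\ref{match}) is at most $Ce^{-L/2}$. The interval $[\ell,\ell+1]$
contributes at least $ce^{-\ell/2-\delta(L-\ell)}$ to the right side. So
$L-\ell\leq C$.

Suppose that $\ell\geq L+1$. For $s\geq L$ we have $u(s)\geq u(L)e^{-(s-L)/2}$ and
$\psi(s)\geq\int_{L-1}^Lh(s-t)dt$, so the left side is at least $cu(L)$. On
$[0,L]$ we have $e^{-s/2}B(f)\leq Ce^{s/2}u^2$. By (\ref{harn}) with $t=L$ and
(\ref{psib}), the right side is at most $Ce^{L/2}u(L)^2$. As $u(L)>0$, we get
$f(L)\geq e^{L/2}u(L)\geq c$. Then (\ref{decay}) gives $\ell-L\leq C$.

\subsection{The limiting front.}

We call {\it front} a continuous nonincreasing function $f_*\not\equiv0$ on $\R$,
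which is $O(e^{-(1/2-\delta)t})$ at $+\infty$ and satisfies
\begin{equation}\label{front}
\varphi=Hw,\qquad{\rm where}\quad\varphi=e^{t/2}f_*,\quad w=e^{t/2}(1-e^{-f_*}).
\end{equation}
For a front, $w\leq e^{t/2}$, and $0\leq\varphi-w=O(e^{-(1/2-2\delta)t})$ at
$+\infty$. We may therefore define
\[
W(b)=\int_\R V(t-b)\,\big[w(t)-\one_{t>b}\,\varphi(t)\big]\,dt .
\]

The functions $t\mapsto f(L-t)$ are monotone, and they are locally bounded by
(\ref{growth}), (\ref{Fell}) and (\ref{ellL}). Let $f_*$ be a pointwise limit
along a subsequence. These estimates and (\ref{source}) allow us to apply (B) to
$e^{L/2}u(L-t)$, which gives (\ref{front}). In view of (\ref{decay}) and
$f(\ell)=f_0$, the limit $f_*$ is a front. The convergence is locally uniform,
since the functions are monotone and the limit is continuous.

Now multiply (\ref{match}) by $e^{L/2}$ and set $s=L-t$. The factor multiplying
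$\psi(t)$ is bounded by $Ce^{-(1/2-2\delta)|t|}$. By (\ref{psib}) and
(\ref{psilim}) we can pass to the limit, and we obtain $W(0)=0$.

It remains to prove that {\it there is only one front with $W(0)=0$.} We use the
following principle. Let $0\leq m\leq1$, with $m$ bounded away from $1$ on some
half-line. Then a bounded $\Delta\geq0$ with $\Delta\leq mH\Delta$ vanishes.
Indeed, $\Delta(t)\leq\|\Delta\|_\infty\vev{\prod_{k<n}m(t+S_k)}$, which tends
to $0$.

\medskip
i) {\it Amplitude.} Fix $b$. On $t\geq0$, the function $v(t)=w(b+t)$ satisfies
$v=H_+v+g$, with
\[
g(t)=H(w\one_{(-\infty,b)})(b+t)-(\varphi-w)(b+t).
\]
Applied to the first term, $G$ gives the average of $w$ at the point where the
walk leaves $[b,\infty)$. This is at most $e^{b/2}$. The second term decays
exponentially. So (C) gives
\begin{equation}\label{riesz}
w(b+t)=AV(t)+Gg(t)=AV(t)+O(1).
\end{equation}
Since $V(t+b)/V(t)\to1$, the amplitude $A=\lim_{+\infty}w/V$ does not depend on
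$b$. If $A$ were $0$, $w$ would be bounded, and the principle with
$m=(1-e^{-f_*})/f_*$ would give $w=0$. So $A>0$.

\medskip
ii) {\it Comparison.} Take two fronts with $A_1<A_2$. Then $\Delta=(w_1-w_2)^+$ is
bounded. By concavity of $1-e^{-f}$, it satisfies $\Delta\leq e^{-f_2}H\Delta$.
Hence $f_1\leq f_2$. Now $f_*(\cdot+b)$ is a front with amplitude $e^{-b/2}A$. If
$A_1=A_2$, we get $f_1(\cdot+b)\leq f_2$ for all $b>0$, so $f_1\leq f_2$, and by
symmetry $f_1=f_2$. All fronts are therefore translates of one of them.

\medskip
iii) {\it Position.} Take $t=0$ in (\ref{riesz}), and use (\ref{green}) and
(\ref{WH}). The atom of $U$ cancels $w(b)$, and we are left with
\[
\varphi(b)-\int_\R V'(t-b)\big[w(t)-\one_{t>b}\,\varphi(t)\big]dt=A .
\]
Integrating over $b$, with Fubini's theorem and $V(0)=1$, gives
$W(b)=W(0)+Ab$. The translate $f_*(\cdot+b)$ satisfies our normalization exactly
when $W(b)=0$, and this happens for a single $b$.

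\medskip
From now on $f_*$ denotes this normalized front, which depends only on $h$. We
have shown that, locally uniformly in $t$,
\begin{equation}\label{profile}
\rho(L-t)\to1-e^{-f_*(t)} .
\end{equation}
The left side is the density of the giant component at the relative date of birth
$x=e^te^{-L}$.

The sum rule (\ref{sum1}) reads
$2e^LB(F)=\int_{-\infty}^Le^t\,\Gamma(f(L-t))\,dt$. By (\ref{decay}) and
(\ref{growth}), the integrand is at most $Ce^{-(1/2-3\delta)|t|}$. So
$e^LF^2\to\int e^t\,\Gamma(f_*)\,dt$. By (\ref{closure}),
$P_\infty\sim2\omega F$. This proves (\ref{main}), with
\begin{equation}\label{Ch}
C_h^2=4\chi_c\int_\R e^t\,\Gamma(f_*(t))\,dt .
\end{equation}

\section{Universality classes.}

By (\ref{main}), statements II and III are now questions about the linear
equation $1-\Lambda(L)=\eps$. The leading behavior of $\Lambda(L)$ is a classical
subject \cite{widom}. We include the short proofs.

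\subsection{Exponents.}

Eq.(\ref{two}) shows that, for every $h$,
\[
\eps\asymp\vev{\min(1,X^2/L^2)} .
\]
With Fatou's lemma for the lower bound, it also gives
$L^2\eps\to\pi^2\sigma^2/2$, whether or not $\sigma$ is finite. This proves
(\ref{half}).

Suppose now that $1-\hat h(q)\sim b|q|^\beta$. Since $h$ is a density,
$c\min(1,|q|^\beta)\leq1-\hat h(q)\leq C|q|^\beta$ for all $q$. After rescaling,
\[
L^\beta\eps=\min_v\int\frac{dq}{2\pi}\,L^\beta\big(1-\hat h(q/L)\big)\,|\hat v(q)|^2,
\]
where $v$ runs over unit vectors supported in $[0,1]$. By definition, $\mu_\beta$
is the same minimum with the weight $|q|^\beta$. Dominated convergence gives
$\limsup L^\beta\eps\leq b\mu_\beta$. The minimizers then satisfy
$\int_{|q|>R}|\hat v|^2\leq CR^{-\beta}$ for $R\leq L$. So along any sequence
$L\to\infty$ they are relatively compact in $L^2[0,1]$, and Fatou's lemma gives
$\liminf L^\beta\eps\geq b\mu_\beta$. This proves (\ref{stable}).

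The symmetric stable densities realize every $\beta$. The Cauchy density gives the
exponent $1$ mentioned in \cite{krap}. The edge probabilities
\[
\frac{\lambda}{\pi\sqrt{ij}\,\big(1+\log^2(j/i)\big)}\qquad\mbox{lead to}\qquad
\log P_\infty\sim-\frac{\mu_1}{2(\lambda-1)},
\]
where $\mu_1/2=1.15777\ldots$ according to \cite{kkms}.

\subsection{Prefactors.}

Let $\sigma<\infty$ and $L_0=\pi\sigma/\sqrt{2\eps}$. We have
$1-\cos\frac{\pi r}{1+2r}\geq\frac{\pi^2r^2}2(1-C\min(r,1))$. The two sides of
(\ref{two}) therefore give
\[
\sigma^2-2\eps L^2/\pi^2\asymp\vev{X^2\min(1,|X|/L)} .
\]
The left side is $\sigma^2(1-L^2/L_0^2)$, and $L\sim L_0$. Hence
\begin{equation}\label{shift}
L_0-L\asymp\vev{X^2\min(|X|,\eps^{-1/2})} .
\end{equation}
With (\ref{main}) this proves (\ref{pref}). Eqs.(\ref{half}) and (\ref{pref})
exclude a law $Ce^{-c/\sqrt\eps}$ whenever $\vev{|X|^3}=\infty$. For instance
$h\propto(1+y^2)^{-2}$ has the exponent $1/2$, but its prefactor lies between two
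negative powers of $\eps$.

Assume now that $\vev{|X|^3}<\infty$. We show that $L_0-L$ converges. Let $q$ be
the smallest positive root of $\lambda\hat h(q)=1$. Since
$\hat h(q)=1-\sigma^2q^2/2+o(q^3)$, we have $\pi/q=L_0+o(1)$. Write
$L=\pi/q-2d$. By (\ref{shift}), $d$ is bounded.

The function $\cos q(s-L/2)$ is invariant under $\lambda H$, so it has the same
integral against $\psi$ and against $\Psi$. By the symmetry of $\psi$, this says
\begin{equation}\label{phase}
\int_0^\infty\psi(-y)\,\frac{\sin q(y-d)}q\,dy=0 .
\end{equation}

To pass to the limit we need a bound on the tail of $\psi$. Let
$K=\int_0^\infty\psi(-y)dy$. From $\int\psi=\lambda\int\Psi$ we get
$\eps\|\Psi\|_1\leq2K$. Next, $\Psi\leq H_+\Psi+\eps\Psi$ and $H_+^n\Psi\to0$, so
$\Psi\leq\eps G\Psi$. By (\ref{green}), $\int_t^{t+1}\Psi\leq CK(t+2)^+$ for all
$t$. Applying $\lambda H$,
\[
\int_y^{y+1}\psi(-y')\,dy'\leq CK\,\vev{(X-y+1)^+} .
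\]
The series $\sum_{y\geq0}(1+y)\vev{(X-y+1)^+}$ converges, because the third moment
is finite. So the tail of the integral $K$ beyond some fixed point is at most
$K/2$, and $K$ is bounded by (\ref{psib}). The tails in (\ref{phase}) are then
uniformly small.

By (\ref{psilim}), any limit point of $d$ satisfies
$\int_0^\infty{\rm Prob}(Z>y)\,(y-d)\,dy=0$. Hence $d\to\vev{Z^2}/2\vev Z$, and
\[
P_\infty\sim C_h\,e^{\vev{Z^2}/2\vev Z}\;e^{-\pi\sigma/\sqrt{8\eps}} .
\]
This completes the proof of III. For the graph of \cite{bb},
$\pi\sigma/\sqrt{8\eps}=\pi/\sqrt{4\alpha-1}+o(1)$.

\section{Scaling regime.}

We return to a general $h$ and prove IV. We regard $F$ and $M$ as functions of
$\eta$, and set $\Phi(x)=F(xP_\infty)/P_\infty$. By (\ref{sum2}) and
(\ref{closure}), uniformly for bounded $x$,
\[
\Phi'=2\omega-\omega^2x/\Phi+o(1),\qquad\Phi(x)\geq\Phi(0)\to\frac1{2\omega} .
\]
By Gronwall's lemma, $\Phi$ and $\Phi'$ converge locally uniformly to the solution
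$\Phi_c$ of the limiting equation and to its derivative. Differentiation shows that
\[
\Phi_c(x)=\frac Y{2\omega}+\omega x,\qquad Y\log Y=2\omega^2x .
\]
By (\ref{closure}) again,
$M(xP_\infty)/P_\infty\to2\omega\Phi_c-\omega^2x=Y+\omega^2x$. This is
(\ref{lambert}).

The slope of this limit at $x=0$ is $3\omega^2$, and $\chi(\lambda)=M'(0^+)$. We
have to justify the exchange of limits. Since $M$ is concave, $M'(0^+)$ is at
least the slope of any chord, so
\[
\liminf_{\lambda\to1^+}\chi(\lambda)\geq3\omega^2 .
\]

For the converse, (\ref{fix}) and the definition of $\rho$ show that
$F(\eta)=\eta+{\rm const}-\sum_kb_ke^{-k\eta}$ with $b_k\geq0$. So $F''$ is
nondecreasing. Differentiating (\ref{sum2}) gives
$M'=e^{-F}F'^2+(1-e^{-F})F''$. Hence, for every $x>0$,
\[
\chi(\lambda)\leq\Phi'(0)^2+\frac{1-e^{-F(0)}}{P_\infty}\;
\frac{\Phi'(x)-\Phi'(0)}x\ \longrightarrow\ 4\omega^2-\frac\omega{2\Phi_c(x)} .
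\]
As $x\to0$ the last expression tends to $3\omega^2$. This proves (\ref{jump}).

\section{Conclusions.}

For all the scale invariant rules considered here, the giant component is
governed by a single length, through $P_\infty\sim C_he^{-L/2}$. The essential
singularity only reflects how $L$ diverges. This is decided by the tail of $h$,
that is by the frequency of edges between vertices of very different ages. The
Kosterlitz-Thouless exponent $1/2$ is the diffusive case. The scaling function
and the factor $3$ come from scale invariance itself, and persist when the
exponent changes.

Some limits of these results should be stated. Scale invariance of the kernel
cannot simply be dropped: in the model of \cite{chkns} the mean cluster size jumps
by a factor $2$. We let $N\to\infty$ before $\lambda\to1^+$, so the joint limit
conjectured in \cite{jmm} is not treated. We also assume that $h$ is integrable,
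which makes the threshold positive. For $h\equiv1$ one has $L=1/\lambda$, and
Riordan's formula \cite{riordan} for that kernel is again a constant times
$e^{-L/2}$. It would be interesting to know how far (\ref{main}) extends to rules
with zero threshold.

\section{Appendix A.}

We prove (A). Since $h$ is almost everywhere continuous, $h\geq c$ on $\pm[a,b]$
for some $0<a<b$. Let $|I|\geq2b$. For $s\in I$, one of the intervals $s\pm[a,b]$
lies in $I$. So the kernel of $(\one_IH\one_I)^2$ is bounded below on pairs of
points of $I$ at distance at most $(b-a)/2$. This gives irreducibility. By
iteration it also gives, for each fixed $R$ and $\theta$,
\begin{equation}\label{local}
\int_{I\cap[s-R,s+R]}v\leq C_R\,v(s)\qquad(s\in I).
\end{equation}

Choose $R$ such that $Q=\int_{-R}^Rh(y)\cosh(\delta y)dy>1$, and then $\theta<1$
such that $\theta Q>1$. Let $s_+$ be the right end of $I$. Set
$\zeta(t)=\sinh\delta(s_+-t)$ on $[s,s_+]$, and $\zeta=0$ elsewhere. On
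$[s,\infty)$, $\zeta$ is at least $\sinh\delta(s_+-t)$. Hence $H\zeta\geq Q\zeta$
on $[s+R,s_+]$, and
\[
\int v\zeta\geq\theta\int_Iv\,H\zeta\geq\theta Q\int_{t\geq s+R}v\zeta .
\]
With (\ref{local}) this gives
$\int v\zeta\leq C\int_s^{s+R}v\zeta\leq Ce^{\delta(s_+-s)}v(s)$.

For $s\leq t\leq s_+-1$ we have $\zeta(t)\geq ce^{\delta(s_+-t)}$, which bounds
this part of the integral in (A). By (\ref{local}), the integral over
$[s_+-1,s_+]$ is controlled by that over $[s_+-2,s_+-1]$, or directly by $v(s)$ if
$s\geq s_+-2$. The part of $I$ to the left of $s$ is treated in the same way.

\section{Appendix B.}

We prove (B), dropping the index $n$. We use Deny's theorem \cite{deny}: a
nonnegative continuous solution of $v=h*v$ on $\R$ is a mixture of exponentials
$e^{as}$ with $\vev{e^{-aX}}=1$. As $h$ is even, $v$ is then constant.

Let $\Pi$ be multiplication by $\one_{[0,L]}$. Split $\lambda H=I_R+J_R$ into jumps
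of length at most $R$ and greater than $R$. The norm of $J_R$ on $L^1$ is
$\lambda\tau_R$, where $\tau_R={\rm Prob}(|X|>R)\to0$. In this appendix, $O(\cdot)$
refers to the $L^1$ norm and is uniform in $n$. The hypothesis gives
$u=\Pi\phi+O(1)$, and so $u=\Pi u+O(1)$.

\medskip
i) {\it Repeated long jumps.} For ${\bf R}=(R_1,\dots,R_k)$ with integer entries,
put
\[
\phi^{\bf R}=J_{R_1}\Pi\,J_{R_2}\Pi\cdots J_{R_k}\Pi\,u .
\]
If $0\leq v\leq\phi+O(1)$, then $\Pi v\leq u+O(1)$, and hence
$J_R\Pi v\leq\phi+O(1)$. By induction $\phi^{\bf R}\leq\phi+O(1)$, uniformly in
${\bf R}$ for fixed $k$. So $u$ and all the $\phi^{\bf R}$ have bounded mass within
any fixed distance of $0$ and of $L$.

Along a diagonal subsequence, each $\phi^{\bf R}$ converges vaguely. The limit
decreases in each $R_i$. Call $d_k$ its limit when all the $R_i$ tend to infinity.
From $\phi=I_Ru+\phi^{(R)}+O(\tau_R)$ we get
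\[
\phi=Hu+d_1
\]
for the limiting measures. We must show that $d_1=0$.

\medskip
ii) {\it A recursion.} Fix an integer $r$. In the definition of $\phi^{\bf R}$,
insert
\[
\Pi u=\Pi I_r\Pi u+\Pi J_r\Pi u+O(1),
\]
and move $I_r$ to the left. It commutes with each $J_R$. For $v\geq0$, the norm of
$(\Pi I_r-I_r\Pi)v$ is at most $\lambda$ times the mass of $v$ within distance $r$
of $0$ and $L$, and this is bounded by i). Each error term is subsequently acted
on by $J_{R_1}$. Thus
\[
\phi^{\bf R}=I_r\phi^{\bf R}+\phi^{({\bf R},r)}+O(\tau_{R_1}),
\]
with a constant that depends on $k$ and $r$ but not on ${\bf R}$. Let
$n\to\infty$, then ${\bf R}\to\infty$, then $r\to\infty$. We obtain
\[
d_k=Hd_k+d_{k+1}\qquad(k\geq1).
\]

\medskip
iii) {\it $d_1$ is constant.} Convolve all the limiting measures with a continuous
probability density of compact support, keeping the same names. By ii), the
sequence $j\mapsto H^jd_1(s)$ is completely monotone. By Hausdorff's theorem
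\cite[ch.~VII]{feller}, it is the moment sequence of a unique finite measure $m_s$
on $[0,1]$, which depends measurably on $s$. Comparing moments gives
$\int h(y)\,m_{s-y}(dz)\,dy=z\,m_s(dz)$.

For $z_0<1$, the locally bounded function $v(s)=m_s[0,z_0]$ therefore satisfies
$Hv\leq z_0v$. Integrate this against the positive eigenfunction of $H$ on an
interval so long that its eigenvalue exceeds $z_0$. It follows that $v=0$ almost
everywhere on that interval, and hence on $\R$. So $m_s$ is concentrated at $z=1$
for almost every $s$, and the continuous function $d_2=d_1-Hd_1$ vanishes. By
Deny's theorem, $d_1$ is a constant.

\medskip
iv) {\it The constant is zero.} Before smoothing, $u-\phi$ is a finite signed
measure on $(0,\infty)$. After smoothing it therefore tends to $0$ at $+\infty$.
If $d_1>0$, then $u\geq Hu+d_1/2$ on some half-line $[s_1,\infty)$. Iterating gives
$u(s_1)\geq\frac12d_1\,U[0,\infty)=\infty$, which is impossible. So $d_1=0$.

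\section{Appendix C.}

We prove (C). We use the theorem of Lau and Rao \cite{laurao} in the following
form. If $Z>0$ has a density, and $z\geq0$ is locally integrable on $[0,\infty)$
with $z(s)=\vev{z(s+Z)}$ almost everywhere, then $z$ is almost everywhere constant.

Write $g=g^+-g^-$. The function $v+Gg^-$ is a nonnegative solution with source
$g^+$. By iteration it is at least $Gg^+$. So $v-Gg$ is a nonnegative solution with
no source, and we may assume that $g=0$.

Set $v_j(s)=\int U_j(dy)\,v(s+y)$. Since $U_{j+1}\leq h*U_j$ and $H_+v=v$, the
$v_j$ decrease from $v_0=v$ to a limit $z\geq0$. By (\ref{cut}),
\[
v(s)=H_+^nv(s)=\sum_{k=0}^n\int_{[0,s]}U_k(dy)\,v_{n-k}(s-y).
\]
The integral $\int_{[0,s]}U(dy)v(s-y)$ is finite for almost every $s$. Dominated
convergence then gives $v=U*z$ almost everywhere, where $v$ and $z$ are extended by
$0$ to $s<0$.

Convolving (\ref{WH}) with $z$ gives $z+Hv=v+\vev{z(\cdot+Z)}$. So
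$z=\vev{z(\cdot+Z)}$ almost everywhere on $[0,\infty)$, and $z$ is a constant $A$.
Hence $v=AV$ almost everywhere. Applying $H_+$, the equality holds everywhere.

\end{document}
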